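\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ass}{\mathcal A}
\newcommand{\Com}{\mathcal C}
\newcommand{\bl}{\mathbf l}
\newcommand{\bx}{\mathbf x}
\newcommand{\bmm}{\mathbf m}

\title{Generalized Morita classes of large valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant and Vogtmann attached a class in the rational homology of $\Out(F_r)$ to each connected odd-valent graph, and asked whether these classes are nontrivial. Graphs with two vertices give Morita's original classes, which are now known to be nonzero. We show that a graph with $a>2$ vertices and valence $N\ge 9$ gives the zero class if $5a<N^2-N-10$, and also, for any $a$, if it has a sixfold edge. This answers the question completely in the top $\frac23(r-1)^{2/3}$ degrees, where Morita's classes are the only nonzero ones. The proof rests on a cubic relation among Morita's traces, obtained from the action of Nielsen automorphisms on a noncommutative two-loop trace.
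\end{abstract}

\maketitle

\section{Introduction}

The rational homology of $\Out(F_r)$ vanishes in a stable range, and few explicit cycles are available outside that range. One source of cycles is Kontsevich's theorem \cite{Ko,CV1}, which expresses this homology through the cohomology of a Lie algebra of symplectic derivations. Morita \cite{Mo1} found an abelian quotient of this Lie algebra, the \emph{trace}, and paired two traces to obtain classes in $H_{4k}(\Out(F_{2k+2});\Q)$. These were shown to be nonzero by Morita for $k=1$, by Conant and Vogtmann \cite{CV} for $k=2$, by Gray \cite{Gray} for $k=3$, and recently by Kupers, Miller and Patzt \cite{KMP} for all $k$.

Conant and Vogtmann, and independently Morita, observed that traces can be contracted along any connected odd-valent graph $\Theta$. If $\Theta$ has $a$ vertices and $r-1$ edges, the result is a \emph{generalized Morita class}
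\[
[\mu_\Theta]\in H_{2r-2-a}(\Out(F_r);\Q).
\]
The original classes come from the graphs $\Theta_N$ with two vertices joined by $N$ edges. Whether the other classes are nonzero is asked in \cite[Section 6.1]{CV} and \cite[Problem 37]{Mo2}, and \cite[Section 7.4]{CV} suggests that they should be largely independent. Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV} used relations between two adjacent vertices to show that many of them vanish. Such relations dispose of the graphs which are not regular, but they do not decide the regular graphs with four vertices for any valence (see Section~\ref{remains}). We prove the following.

\begin{theorem}\label{main}
Let $\Theta$ be a connected graph with $a>2$ vertices, all of odd valence at least $3$, and suppose that some vertex has valence $N\ge 9$. Then $[\mu_\Theta]=0$ in each of the following cases.
\begin{enumerate}
\item Some three vertices span a connected subgraph with at least seven edges.
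\item $5a<N^2-N-10$.
\end{enumerate}
\end{theorem}

Thus, for each $a>2$, only finitely many graphs with $a$ vertices give a nonzero class. Together with \cite{KMP}, the theorem turns the nonvanishing of Morita's classes into a classification, in a range of degrees which grows with the rank.

\begin{corollary}\label{range}
A class $[\mu_\Theta]\in H_i(\Out(F_r);\Q)$ with $i>2r-2-\frac23(r-1)^{2/3}$ is nonzero if and only if $\Theta=\Theta_{r-1}$.
\end{corollary}

We do not settle the question for all graphs. Regular graphs of valence $3$, $5$ and $7$ are not covered, nor are sparse graphs with many vertices.

The idea is to postpone abelianizing the traces. The contraction of two traces lifts to a cochain with values in the tensor square of the free associative algebra, modulo conjugation. In Section 3 we show that Nielsen automorphisms of $F_2$ fix this cochain up to coboundaries. After abelianizing, the logarithms of these automorphisms generate $\mathfrak{sl}_2$, and one recovers the relations between adjacent vertices. Before abelianizing, they fail to satisfy the Serre relation. In Section 4 we measure this failure with the help of a third trace and obtain a new relation. Sections 5 and 6 work out its consequences for graphs.

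Several ingredients come from earlier work. The noncommutative one-loop trace is that of Enomoto and Satoh \cite{ES}. Traces with several loops were introduced by Conant, Kassabov and Vogtmann \cite{CKV}, and Conant and Kassabov \cite{CK} related them to the action of $\Out(F_p)$ on tensor powers of a Hopf algebra. The failure of the Serre relation, with a Bernoulli number as coefficient, is familiar from the monodromy of punctured elliptic curves \cite{HM}. We give proofs of the facts of this kind that we use.

\section{Background and definitions}

We work over $\C$, which does not affect the vanishing of rational classes.

\subsection{Trees and Morita's trace}

Let $(V,\omega)$ be a symplectic vector space of dimension at least $4$. Let $\Lie$, $\Ass$ and $\Com$ be the free Lie, associative and commutative algebras on $V$, and write $u\mapsto\bar u$ for the projection $\Ass\to\Com$.

Let $\ell^+$ be the space of planar trivalent trees with at least three leaves, labeled multilinearly by $V$, modulo the AS and IHX relations. We use one letter for a leaf and for its label. Making a leaf $x$ of $X$ the root gives $X_x\in\Lie$, and $X$ acts on $\Lie$ and $\Ass$ as the derivation with $X(v)=\sum_x\omega(x,v)X_x$ for $v\in V$. The bracket is
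\[
[X,Y]=\sum_{x,y}\omega(x,y)\,X\cup_{x,y}Y,
\]
where $X\cup_{x,y}Y$ is the tree obtained by grafting $x$ to $y$. This is the positive part of Kontsevich's Lie algebra \cite[Section 3]{CV}.

Write $\langle l,l'\rangle$ for the tree obtained by joining the roots of two Lie words. Given distinct leaves $x,x'$ of $X$, we can write $X=\langle x,u\cdot x'\rangle$. Here $u\in\Ass$ is the signed product of the branches along the path from $x$ to $x'$, and it acts by the adjoint action. Up to an overall sign, Morita's trace \cite[Proposition 3.2]{CV} is
\[
\tau\colon\ell^+\to\Com,\qquad \tau(X)=\sum_{x\ne x'}\omega(x,x')\,\bar u .
\]
It vanishes on brackets.

\subsection{Classes defined by polynomials}

A polynomial function $P$ on $V^a$ defines a linear form on $\Com^{\otimes a}$ by the rule $e^{x_1}\otimes\dots\otimes e^{x_a}\mapsto P(x_1,\dots,x_a)$. Let
\[
[P]\in H^a(\ell^+;\C)
\]
be the class of the cocycle $P(\tau\cup\dots\cup\tau)$. Permuting the variables changes $[P]$ at most by a sign. If $P$ and $R$ involve disjoint sets of variables, then $[PR]=[P]\cup[R]$.

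Put $\omega_{ij}=\omega(x_i,x_j)$. For a graph $\Theta$ with vertices $1,\dots,a$, let $P_\Theta$ be the product of the $\omega_{ij}$ over its edges. It is defined up to sign, and is zero if $\Theta$ has a loop.

\begin{proposition}[\cite{Ko,CV1,CV}]\label{dictionary}
If $[P_\Theta]=0$ for all $V$ of large dimension, then $[\mu_\Theta]=0$.
\end{proposition}

Indeed, in each fixed rank and for large $V$, pairing off leaves identifies the $\mathfrak{sp}$-invariants in $\wedge\ell^+$ with the complex of trivalent forested graphs. The connected graphs form a summand which computes the cohomology of $\Out(F_r)$ \cite{CV1}. By \cite[Theorem 4.2 and Section 6.1]{CV}, the cocycle $\mu_\Theta$ corresponds to a nonzero multiple of $P_\Theta(\tau\cup\dots\cup\tau)$. If this is a coboundary, then $\mu_\Theta$ vanishes on all cycles.

\subsection{Group notation}

Let $\widehat\Lie$ be the degree completion of $\Lie$, and let $G=\exp\widehat\Lie$ be the group of group-like elements in the completion of $\Ass$. A function on $G^p$ is \emph{polynomial} if it is a polynomial in finitely many coordinates of the logarithms. The Poincar\'e--Birkhoff--Witt theorem identifies the polynomial functions with the graded dual of $\Ass^{\otimes p}$.

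A map $G^p\to G^q$ given by words is therefore induced by a unique degree-preserving linear map $\Ass^{\otimes p}\to\Ass^{\otimes q}$. This map is built from the Hopf algebra operations, so it commutes with $\ell^+$. We write such maps, and check identities between them, on group elements.

Let $M_p$ be the coinvariants of $\Ass^{\otimes p}$ under the diagonal adjoint action of $\Lie$. It is an $\ell^+$-module. Its graded dual consists of the polynomial functions on $G^p$ which are invariant under simultaneous conjugation.

\section{Noncommutative traces}

\subsection{Marked trees}

Consider trees in which $p\ge2$ leaves carry distinct \emph{marks} $e_1,\dots,e_p$ and the other leaves are labeled by $V$. Call such a tree a \emph{core} if it has no other leaves.

\begin{lemma}\label{marked}
The map $\theta\otimes u_1\otimes\dots\otimes u_p\mapsto\theta(u_1\cdot e_1,\dots,u_p\cdot e_p)$ identifies the space of marked trees with the tensor product of the space of cores and the coinvariants of $\Ass^{\otimes p}$ under diagonal left multiplication by $\Lie$.
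\end{lemma}

\begin{proof}
The map factors through the coinvariants by IHX. Translating the last coordinate to $1$ identifies the coinvariants with $\Ass^{\otimes(p-1)}$. Taking $e_p$ as the root identifies marked trees with the elements of the free Lie algebra on $V,e_1,\dots,e_{p-1}$ which are linear in each $e_i$. By Lazard elimination \cite[Section 0.3]{Re}, the ideal generated by the $e_i$ is the free Lie algebra on $\bigoplus_i\Ass\otimes e_i$. The lemma follows.
\end{proof}

In group notation, a marked tree consists of a core and a \emph{position} $g_i\in G$ for each mark, up to a common left translation. To graft two trees along marked leaves, translate the positions of these two leaves to $1$, graft the cores, and keep the other positions.

\subsection{Traces with one and two loops}

In the sums below we choose distinct leaves in all possible ways and replace their labels by marks. We write $v_i$ for the label replaced by $e_i$, and put
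\[
\omega_i=\omega(v_i,v_{i'}),\qquad s_i=g_{i'}g_i^{-1}.
\]
Using the marks $1,1'$ and the core $\langle e_1,e_{1'}\rangle$, define
\[
T(X)=\sum\omega_1\,s_1\in M_1.
\]
The image of $T(X)$ in $\Com$ is $\tau(X)$.

The cores with marks $1,1',2,2'$ span a two-dimensional space. Let $\lambda$ be the linear form on it with
\[
\lambda\langle[e_1,e_{1'}],[e_2,e_{2'}]\rangle=1,\qquad
\lambda\langle[e_1,e_{2'}],[e_{1'},e_2]\rangle=0.
\]
By IHX, $\lambda\langle[e_1,e_2],[e_{1'},e_{2'}]\rangle=\pm1$. Writing $\theta$ for the core, define
\[
K(X)=\sum\omega_1\omega_2\,\lambda(\theta)\,(s_1,s_2)\in M_2.
\]

For three marks $i,j,k$ we use the core $\langle[e_i,e_j],e_k\rangle$. Given two trees $X,Y$, consider the sum
\[
\sum\omega_0\omega_1\omega_2\,(s_1s_0^{-1},s_2s_0^{-1})\in M_2,
\qquad\text{with positions normalized by } g_0=g_{0'}=1.
\]
Call it $\Phi_0(X,Y)$ if the marks $1,1',0$ are placed on $X$ and $2,2',0'$ on $Y$. Call it $\Psi_0(X,Y)$ if $1,2,0$ are placed on $X$ and $1',2',0'$ on $Y$. Joining each $i$ to $i'$ produces a dumbbell in the first case and a theta graph in the second. For $\Psi_0$ the normalization can be dropped, since translating the positions in either tree only conjugates the pair. Put
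\[
\Phi(X,Y)=\Phi_0(X,Y)-\Phi_0(Y,X),\qquad \Psi(X,Y)=\Psi_0(X,Y)-\Psi_0(Y,X).
\]

\begin{proposition}\label{cob}
For $X,Y\in\ell^+$ we have
\begin{align*}
T([X,Y])&=X\cdot T(Y)-Y\cdot T(X),\\
K([X,Y])&=X\cdot K(Y)-Y\cdot K(X)+\Phi(X,Y)\pm\Psi(X,Y),
\end{align*}
where the sign is independent of $X$ and $Y$.
\end{proposition}

\begin{proof}
Sort the terms of $K([X,Y])$ by the distribution of the four marks. The terms with all marks on $Y$ give $X\cdot K(Y)$, and those with all marks on $X$ give $-Y\cdot K(X)$.

Suppose that each tree has two marks. If $1$ and $1'$ lie on the same tree, the terms add up to $\Phi(X,Y)$. If $1$ and $2$ do, they add up to $\pm\Psi(X,Y)$. If $1$ and $2'$ do, they are killed by $\lambda$.

The remaining terms cancel in pairs. We treat the case where $2,2'$ lie on $X$ and exactly one of $1,1'$ lies on $Y$; the other cases are the same. Fix two further leaves $x,x'$ of $X$, and two leaves $y,y'$ of $Y=\langle y',k\cdot y\rangle$. One term grafts $x'$ to $y'$ and marks $x,y$ by $1,1'$. Its partner grafts $x$ to $y$ and marks $y',x'$ by $1,1'$. The two terms have the same core and the same $s_2$, and both have $s_1=g_{x'}kg_x^{-1}$. Apart from the common factor $\omega_2$, their coefficients are $\omega(x',y')\omega(x,y)$ and $\omega(x,y)\omega(y',x')$, which are opposite.

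Omitting the marks $2,2'$ from this argument proves the formula for $T$.
\end{proof}

Thus $T$ is a cocycle with values in $M_1$, and $\Phi\pm\Psi$ is a coboundary with values in $M_2$. Consider the Nielsen automorphisms
\[
\gamma(s_1,s_2)=(s_1,s_2s_1),\qquad\gamma'(s_1,s_2)=(s_1s_2,s_2).
\]

\begin{corollary}\label{nielsen}
The cochains $\gamma\Phi-\Phi$ and $\gamma'\Phi-\Phi$ are coboundaries.
\end{corollary}

\begin{proof}
Interchanging the marks $1$ and $1'$ in $\Phi_0$ changes the signs of $\omega_1$ and of the core, and inverts $s_1$. So $\Phi$ is fixed by $\iota(s_1,s_2)=(s_1^{-1},s_2)$. Interchanging $0$ with $1$ and $0'$ with $1'$ in $\Psi_0$ changes the signs of both cores. So $\Psi$ is fixed by $\rho(s_1,s_2)=(s_1^{-1},s_2s_1^{-1})$. By Proposition~\ref{cob}, both $\iota$ and $\rho$ fix $\Phi$ modulo coboundaries, and $\gamma=\rho\iota$. For $\gamma'$, exchange the roles of the indices $1$ and $2$.
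\end{proof}

\subsection{Relations from invariant functions}

For $(s_1,s_2,s_3)\in G^3$, put $l_i=\log s_i$, and let $x_i\in V$ be the linear term of $l_i$. Let $W$ be the algebra of polynomial functions on $G^3$ which are invariant under
\begin{itemize}
\item the diagonal action of $\exp X$, for all $X\in\ell^+$;
\item simultaneous conjugation of $s_1$ and $s_2$;
\item conjugation of $s_3$.
\end{itemize}
Its elements are $\ell^+$-invariant linear forms on $M_2\otimes M_1$. Every polynomial in $x_1,x_2,x_3$ belongs to $W$.

The flows $(s_1,s_2s_1^t,s_3)$ and $(s_1s_2^t,s_2,s_3)$ commute with these three actions. Their generators are therefore derivations $E$ and $E'$ of $W$. On polynomials in the $x_i$ they act as $D_{12}$ and $D_{21}$, where $D_{ij}=x_i\cdot\partial/\partial x_j$ is the derivation which replaces one occurrence of $x_j$ by $x_i$.

\begin{proposition}\label{factory}
If a polynomial $P(x_1,x_2,x_3)$ lies in $EW+E'W$, then $[\omega_{12}P]=0$.
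\end{proposition}

\begin{proof}
A polynomial function is polynomial in $t$ along each flow. So $\gamma$ acts locally unipotently on $W$, we have $E=\log\gamma$, and $EW\subset(\gamma-1)W$. Likewise $E'W\subset(\gamma'-1)W$. For $F\in W$, the cochain $F((\gamma\Phi-\Phi)\cup T)$ is a coboundary, by Corollary~\ref{nielsen} and because $T$ is a cocycle and $F$ is invariant. The same holds for $\gamma'$. Hence $P(\Phi\cup T)$ is a coboundary.

As a linear form, $P$ factors through $\Com^{\otimes3}$, so it remains to abelianize $\Phi_0$. Write the marked tree $X$ as $\langle e_1,u'\cdot[k\cdot e_0,u''\cdot e_{1'}]\rangle$. In group notation $s_1=k^{-1}u''u'k$. Its image in $\Com$ is $\bar u'\bar u''$ times the constant term of $k$. Thus a term survives only if the leaf marked $0$ is an entire branch of the path from $1$ to $1'$, and this branch is then deleted from the product. The same holds for $Y$. So the image of $\Phi_0(X,Y)$ in $\Com\otimes\Com$ is
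\[
\sum_{v,w}\omega(v,w)\,\frac{\partial\tau(X)}{\partial v}\otimes\frac{\partial\tau(Y)}{\partial w},
\]
where $v,w$ run over a basis of $V$. This contraction sends $e^{x_1}\otimes e^{x_2}$ to $\omega_{12}\,e^{x_1}\otimes e^{x_2}$. Therefore $P(\Phi\cup T)=(\omega_{12}P)(\tau\cup\tau\cup\tau)$.
\end{proof}

Applying this to $D_{12}P$ and taking cup products gives the \emph{exchange relations} between adjacent vertices. These are the relations coming from the rank two computations of \cite{CHKV}.

\begin{corollary}\label{exchange}
For $a\ge3$, $i\ne j$ and any polynomial $P$ on $V^a$, we have $[\omega_{ij}D_{ij}P]=0$.
\end{corollary}

\section{A cubic relation among traces}

To get more from Proposition~\ref{factory} we need elements of $W$ which depend on the nonlinear terms of the $l_i$. We obtain them by evaluating Lie words in $\mathfrak{so}_3$.

\subsection{Some invariant functions}

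Regard $\C^3$ as a Lie algebra under the cross product. Let $\mathcal O$ be the ring of formal power series on $Z=\operatorname{Hom}(V,\C^3)$. Each $l\in\widehat\Lie$ defines a vector $\bl\in\mathcal O^3$ by evaluation. Give $\mathcal O$ the Poisson bracket with $\{\mathbf v^i,\mathbf w^j\}=\omega(v,w)\delta^{ij}$ for $v,w\in V$, where superscripts denote components.

Using the dot product, a tree $X\in\ell^+$ evaluates to a polynomial $H_X\in\mathcal O$. The Leibniz rule shows that $\{H_X,\bl\}$ is the vector defined by $X(l)$. Let $Z_0\cong V^*$ be the symplectic subspace of maps with values in the third coordinate axis. The vectors defined by commutators vanish on $Z_0$. So $\exp X$ acts on $\mathcal O$ through a formal symplectomorphism of $Z$ which fixes $Z_0$ pointwise.

Call $\mathbf v^1,\mathbf v^2$, for $v\in V$, the \emph{normal variables}. Dot products $\bl\cdot\bl'$ are invariant under rotations, so they are even in the normal variables. Let $I\subset\mathcal O$ consist of the series which are even in the normal variables and vanish on $Z_0$. The bracket of an even series with an element of $I$ lies in $I$. For $f,f'\in I$, put
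\[
B(f,f')=\sum\pi^{ik}\pi^{jm}\,\partial_i\partial_jf\;\partial_k\partial_mf'\Big|_{Z_0},
\]
where $\pi$ is the Poisson tensor in linear coordinates. Since $f$ and $f'$ vanish to second order on $Z_0$, their Hessians along $Z_0$ transform as tensors. Hence $B(f,f')$ is unchanged when a symplectomorphism fixing $Z_0$ pointwise is applied to both $f$ and $f'$.

Given $(s_1,s_2,s_3)\in G^3$, put
\[
q_{ij}=\bl_i\cdot\bl_j,\qquad c=\log(s_1s_2s_1^{-1}s_2^{-1}),\qquad
\Gamma=\mathbf c\cdot\mathbf c\in I,\qquad \nabla=\tfrac12\{q_{33},\,\cdot\,\}.
\]
Fix $\alpha\in V^*$. For a formal power series $h$ in $q_{11},q_{12},q_{22}$, let $F_h(s_1,s_2,s_3)$ be the value at $\alpha$ of the degree $8$ part of
\begin{equation}\label{series}
B\bigl(\{h,\nabla\Gamma\},\nabla^2\Gamma\bigr).
\end{equation}

\begin{lemma}\label{invariant}
The function $F_h$ lies in $W$. If $h$ is homogeneous of degree $3$ in the $q_{ij}$, then $F_h$ depends only on $x_1,x_2,x_3$. If $h$ has no terms of degree less than $4$, then $F_h=0$.
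\end{lemma}

\begin{proof}
Only finitely many terms of the $l_i$ contribute to $F_h$, so it is polynomial. Conjugation by $\exp k$ applies the rotation $\exp(\mathbf k\times\cdot\,)$ to the vectors concerned. So the two kinds of conjugation leave $h$, $\Gamma$ and $q_{33}$ unchanged. Invariance under $\exp X$ follows from the invariance of the Poisson bracket and of $B$.

The series $\nabla\Gamma$ and $\nabla^2\Gamma$ have order at least $4$ on $Z$. If $h$ has degree $j$ in the $q_{ij}$, then \eqref{series} has order at least $(2j+2)+4-4=2j+2$. Its term of that degree involves only the linear terms of the $l_i$.
\end{proof}

\subsection{The Serre relation}

Let
\[
\varepsilon=[E,[E,[E,E']]].
\]
This is a derivation of $W$ with image in $EW+E'W$. It kills all polynomials in the $x_i$, because $D_{12}$ and $D_{21}$ generate $\mathfrak{sl}_2$. Put $\Delta=q_{11}q_{22}-q_{12}^2$.

\begin{lemma}\label{serre}
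We have $\varepsilon F_{q_{11}}=-\frac1{30}F_{q_{11}\Delta}$.
\end{lemma}

\begin{proof}
Both flows fix $c$ and $l_3$. So $EF_h=F_{Eh}$ and $E'F_h=F_{E'h}$, once we know that the flows act on power series in $q_{11},q_{12},q_{22}$. The Baker--Campbell--Hausdorff formula gives $El_1=0$ and
\[
El_2=\frac{\ad l_2}{1-e^{-\ad l_2}}\,l_1
=l_1+\tfrac12[l_2,l_1]+\tfrac1{12}(\ad l_2)^2l_1-\tfrac1{720}(\ad l_2)^4l_1+\cdots.
\]
In $\C^3$ we have $(\ad\bl_2)^2\bl_1=q_{12}\bl_2-q_{22}\bl_1$ and $(\ad\bl_2)^4=-q_{22}(\ad\bl_2)^2$. Hence
\[
Eq_{11}=0,\qquad Eq_{12}=q_{11}-\varphi\Delta,\qquad Eq_{22}=2q_{12},
\]
where $\varphi=\varphi(q_{22})=\frac1{12}+\frac1{720}q_{22}+\cdots$. The formulas for $E'$ are symmetric; in particular $E'q_{11}=2q_{12}$. It follows that $E\Delta=2q_{12}\varphi\Delta$, and so
\[
E^2q_{12}=-2(\varphi'+\varphi^2)\,q_{12}\Delta.
\]
The constant term of $\varphi'+\varphi^2$ is $\frac1{720}+\frac1{144}=\frac1{120}$. Since $Eq_{11}=0$, we obtain
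\[
\varepsilon q_{11}=E^3E'q_{11}=2E^3q_{12}=-\tfrac1{30}q_{11}\Delta+(\text{terms of degree}\ge4).
\]
Now apply Lemma~\ref{invariant}.
\end{proof}

\subsection{The relation}

Put
\begin{gather*}
y_1=\omega_{23},\qquad y_2=\omega_{31},\qquad y_3=\omega_{12},\qquad \xi_i=\alpha(x_i),\\
\sigma=\xi_1y_1+\xi_2y_2,\qquad\kappa=\xi_1y_1+\xi_2y_2+\xi_3y_3.
\end{gather*}

\begin{theorem}\label{relation}
For every $\alpha\in V^*$ and every polynomial $R$ on $V^3$,
\[
[\,y_3\,\xi_1^2\,\sigma^3\kappa^3R\,]=0\quad\text{in }H^3(\ell^+;\C).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{serre}, $F_{q_{11}\Delta}R=-30\,\varepsilon(F_{q_{11}}R)$. In view of Proposition~\ref{factory}, it suffices to show that
\begin{equation}\label{value}
F_{q_{11}\Delta}=-64\,\xi_1^2\sigma^3\kappa^3.
\end{equation}
As in Lemma~\ref{invariant}, only leading terms matter. We may therefore take $l_i=x_i$ and replace $\Gamma$ by $\Delta=(\bx_1\times\bx_2)\cdot(\bx_1\times\bx_2)$.

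For $v\in V$ we have $\nabla\mathbf v=\omega(x_3,v)\bx_3$. Put $w=y_1x_1+y_2x_2$, so that $\omega(x_3,w)=0$ and $\alpha(w)=\sigma$. Then
\[
\nabla(\bx_1\times\bx_2)=\bx_3\times\mathbf w,\qquad\nabla(\bx_3\times\mathbf w)=0.
\]
Put
\[
m=\xi_1x_2-\xi_2x_1,\qquad m'=\xi_3w-\sigma x_3.
\]
At the point $\alpha\in Z_0$, the linear parts of $\bx_1\times\bx_2$ and $\bx_3\times\mathbf w$ are the cross products of the third basis vector with $\bmm_\perp$ and $\bmm'_\perp$. Here $\perp$ denotes the normal components. So the quadratic parts of $q_{11}\Delta$, $\nabla\Delta$ and $\nabla^2\Delta$ at $\alpha$ are
\[
\xi_1^2\,\bmm_\perp\cdot\bmm_\perp,\qquad 2\,\bmm_\perp\cdot\bmm'_\perp,\qquad 2\,\bmm'_\perp\cdot\bmm'_\perp.
\]
The bracket of the first two is $4\xi_1^2\,\omega(m,m')\,\bmm_\perp\cdot\bmm_\perp$. Since $B(\bmm_\perp\cdot\bmm_\perp,\bmm'_\perp\cdot\bmm'_\perp)=8\,\omega(m,m')^2$, we get
\[
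F_{q_{11}\Delta}=64\,\xi_1^2\,\omega(m,m')^3.
\]
Finally, $\omega(m,w)=-y_3\sigma$ and $\omega(m,x_3)=\sigma$. So $\omega(m,m')=-\sigma\kappa$, which gives \eqref{value}.
\end{proof}

\section{Subgraphs with three vertices}

The operators $D_{ij}$ with $i,j\le3$ generate the Lie algebra of the group $SL_3$ of linear substitutions in $x_1,x_2,x_3$. We show that the exchange relations let us average over this group. Theorem~\ref{relation} will then kill all averages of large enough degree.

Let $Y_d$ be the space of forms of degree $d$ in $y_1,y_2,y_3$, now treated as independent variables. It is an irreducible representation of $SL_3$. Call a monomial in the $y_i$ \emph{connected} if it involves at least two of them, so that the corresponding graph on three vertices is connected. Below, $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{average}
Let $Q$ be a finite-dimensional representation of $SL_3$, and let $d\ge3$. Let $\phi$ be a linear form of weight zero on $Y_d\otimes Q$ which vanishes on all the spaces $y_kD_{ij}(Y_{d-1}\otimes Q)$. Then there is an $SL_3$-invariant linear form $\phi_0$ which agrees with $\phi$ on $y\otimes Q$ for every connected monomial $y$.
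\end{lemma}

\begin{proof}
Write $\phi$ as a form of degree $d$ in dual variables $\eta_1,\eta_2,\eta_3$, with coefficients in $Q^*$. The operator $D_{ij}$ acts as $\eta_i\,\partial/\partial\eta_j$ plus its action on the coefficients. Since $D_{ij}y_k=0$, the hypothesis says that $f_{ij}=D_{ij}\phi$ does not involve $\eta_k$. The commutation relations give
\begin{align}
D_{ij}f_{jk}-D_{jk}f_{ij}&=f_{ik},\label{one}\\
D_{ik}f_{jk}&=D_{jk}f_{ik},\label{two}\\
D_{ji}f_{jk}&=D_{jk}f_{ji}.\label{three}
\end{align}
In \eqref{one}, a monomial involving all three variables can come only from $\eta_i\,\partial f_{jk}/\partial\eta_j$. So no monomial of $f_{jk}$ is divisible by $\eta_j^2\eta_k$, and
\[
f_{jk}=\eta_j^dA_{jk}+\eta_j\eta_k^{d-1}B_{jk}+\eta_k^dC_{jk}.
\]
The coefficient of $\eta_i\eta_j\eta_k^{d-2}$ in \eqref{two} gives $B_{jk}=B_{ik}$. Call this element $B_k$. The coefficient of $\eta_j\eta_k^{d-1}$ in \eqref{three} gives $D_{ji}B_k=0$, and by symmetry $D_{ij}B_k=0$. Hence
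\[
\phi_0=\phi-\frac1d\sum_k\eta_k^dB_k
\]
again satisfies the hypothesis. It agrees with $\phi$ on connected monomials, and its coefficients $B_{jk}$ are zero. For $\phi_0$, the coefficient of $\eta_i\eta_k^{d-1}$ in \eqref{two} gives $C_{jk}=0$. Then the coefficient of $\eta_i\eta_j^{d-1}$ in \eqref{one} gives $A_{jk}=0$. So $\phi_0$ is invariant.
\end{proof}

\begin{theorem}\label{local}
Let $N\ge9$, and let $P$ be a polynomial on $V^3$ which is homogeneous of degree $N$ in each variable. If $P$ is divisible by a connected monomial of degree $7$ in $\omega_{23},\omega_{31},\omega_{12}$, then $[P]=0$.
\end{theorem}

\begin{proof}
Let $Q$ be the space of polynomials of total degree $3N-14$ on $V^3$, and let $\chi$ be a linear form on $H^3(\ell^+;\C)$. On the weight zero part of $Y_7\otimes Q$, define $\phi$ by substituting the $\omega_{ij}$ for the $y_k$, taking the cohomology class, and applying $\chi$. Extend $\phi$ by zero on the other weight spaces. By Corollary~\ref{exchange}, Lemma~\ref{average} applies. It suffices to show that $\phi_0=0$, or equivalently that $\phi_0$ vanishes on $(Y_7\otimes Q)^{SL_3}$.

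Let $GL(V)$ act on the factor $Q$. By the Cauchy formula, $Q$ is the sum of the spaces $S_\nu(V^*)\otimes S_\nu(\C^3)$, over partitions $\nu$ of $3N-14$ with at most three parts. Only $\nu=(N,N-7,N-7)$ contributes to the invariants. So $(Y_7\otimes Q)^{SL_3}$ is an irreducible $GL(V)$-module.

Take $\alpha,\alpha',\alpha''\in V^*$, and let $\xi,\xi',\xi''\in\C^3$ be their vectors of values on $x_1,x_2,x_3$. Put $z=\xi'\times\xi''$ and
\[
\Omega=y_3\,\xi_1^2\,\sigma^3\kappa^3\cdot\xi_3\,z_1^2\,(\xi\cdot z)^{N-9}\in Y_7\otimes Q.
\]
This element has weight zero, and all its monomials in the $y_i$ are connected. By Theorem~\ref{relation}, $\phi_0(\Omega)=\phi(\Omega)=0$. So $\phi_0$ also kills the average of $\Omega$ over $SU(3)$. As the three covectors vary, these averages span a $GL(V)$-submodule of the invariants. It remains to find one nonzero average.

Choose the covectors linearly independent. View $\Omega$ as a function of $y\in\C^3$ and $(x_1,x_2,x_3)\in V^3$. Take a point where $\xi,\xi',\xi''$ is the standard basis and $y=(1,0,0)$. The vectors $y$ and $z$ transform dually to $\xi$. On the $SU(3)$-orbit of this point we therefore have $y=z=\bar\xi$, and $\xi$ runs over the unit sphere. There
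\[
\Omega=|\xi_3|^2\,|\xi_1|^4\,\bigl(|\xi_1|^2+|\xi_2|^2\bigr)^3,
\]
whose average is positive.
\end{proof}

Averaging also lets us concentrate edges between two vertices. Fix $V$, and call a graph $\Theta$ \emph{essential} if it is connected and $[P_\Theta]\ne0$.

\begin{lemma}\label{concentrate}
Let $\Theta$ be an essential $N$-regular graph in which three vertices span a connected subgraph with $d\ge3$ edges. Then some essential $N$-regular graph on the same vertices has an edge of multiplicity $d-1$.
\end{lemma}

\begin{proof}
Let the three vertices be $1,2,3$. Consider the graphs on the same vertex set which have no edges among $1,2,3$, have total valence $3N-2d$ at these vertices and valence $N$ elsewhere, and become connected when $1,2,3$ are identified. Their monomials span a representation $Q$ of $SL_3$.

Choose $\chi$ with $\chi[P_\Theta]\ne0$, and define $\phi$ on $Y_d\otimes Q$ as in the previous proof. The invariant form $\phi_0$ is nonzero. Since $Y_d$ is irreducible, the translates of $y_3^{d-1}y_1\otimes Q$ span $Y_d\otimes Q$. So $\phi_0$, and hence $\phi$, is nonzero on a monomial of weight zero in $y_3^{d-1}y_1\otimes Q$. This monomial gives the required graph.
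\end{proof}

\section{Generalized Morita cycles}

\subsection{Vanishing}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dictionary}, it suffices to show that $\Theta$ is not essential for any $V$. Suppose that it is.

If adjacent vertices $i,j$ had different valences, then $P_\Theta/\omega_{ij}$ would be an eigenvector of $[D_{ij},D_{ji}]$ with nonzero eigenvalue. Corollary~\ref{exchange} would give $[P_\Theta]=0$. So $\Theta$ is $N$-regular.

In case (1), let the three vertices be $1,2,3$. Then $P_\Theta$ is a sum of products $P(x_1,x_2,x_3)R(x_4,\dots,x_a)$ with $P$ as in Theorem~\ref{local}. Each $[PR]=[P]\cup[R]$ is zero, a contradiction.

For case (2), let $j$ be the largest multiplicity of an edge in any essential $N$-regular graph with $a$ vertices. A sixfold edge together with an adjacent third vertex would fall under case (1), so $j\le5$. Take \emph{any} such graph with a $j$-fold edge $uv$, and let $S$ be the set of neighbors of $u$ other than $v$. We make three claims about it.

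\smallskip
(i) \emph{No third vertex has two edges to $\{u,v\}$.} Otherwise Lemma~\ref{concentrate} would give an edge of multiplicity at least $j+1$.

\smallskip
(ii) \emph{No two vertices of $S$ are adjacent.} Suppose that $z,w\in S$ are adjacent, and write the monomial of the graph as $\omega_{zw}\omega_{uz}\omega_{uw}R$. The exchange relation for $\omega_{zw}D_{zw}(\omega_{uw}^2R)$ gives
\[
2[\omega_{zw}\omega_{uz}\omega_{uw}R]=-[\omega_{zw}\omega_{uw}^2D_{zw}R].
\]
The graphs on the right are connected and $N$-regular, contain the $j$-fold edge $uv$, and have a double edge $uw$. One of them is essential, which contradicts (i) for that graph.

\smallskip
(iii) \emph{A vertex $w\notin S\cup\{u,v\}$ has at most five edges to $S$.} Suppose that it has more. Since $j\le5$, these edges end at two or more vertices of $S$. So we can choose a neighbor $z\in S$ of $w$ such that $w$ has at least two edges to $S-\{z\}$. Write the monomial as $\omega_{zw}\omega_{uz}R$. The exchange relation for $\omega_{zw}D_{zw}(\omega_{uw}R)$ gives
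\[
[\omega_{zw}\omega_{uz}R]=-[\omega_{zw}\omega_{uw}D_{zw}R].
\]
Again the graphs on the right are connected and $N$-regular and contain the $j$-fold edge. In each of them $w$ is adjacent to $u$. It also remains adjacent to a vertex of $S-\{z\}$, because $D_{zw}$ moves only one edge away from $w$. One of these graphs is essential, which contradicts (ii).

\smallskip
By (i), $S$ has $N-j$ elements. By (i) and (ii), there are $(N-j)(N-1)$ edges from $S$ to the remaining $a-2-(N-j)$ vertices. By (iii),
\[
5(a-2)\ge(N-j)(N+4)\ge(N-5)(N+4).
\]
This says $5a\ge N^2-N-10$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
The classes of the graphs $\Theta_N$, for odd $N\ge3$, are nonzero by \cite{KMP}. Let $\Theta$ be any other graph with $[\mu_\Theta]\ne0$. It has no loops and an even number of vertices, so $a\ge4$. As above, it is regular, say of valence $N$.

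If $N\le7$, then $N\le\frac72\sqrt a$. If $N\ge9$, then $5a\ge N^2-N-10\ge\frac34N^2$, and the same bound holds. Hence $r-1=aN/2\le\frac74a^{3/2}$, which gives $a>\frac23(r-1)^{2/3}$. So the degree $2r-2-a$ is outside the stated range.
\end{proof}

Case (1) also handles families with no bound on the number of vertices.

\begin{corollary}
Let $\Theta$ be a connected planar odd-valent graph with a vertex of valence $N\ge17$. Then $[\mu_\Theta]\ne0$ if and only if $\Theta=\Theta_N$.
\end{corollary}

\begin{proof}
We may assume that $\Theta$ is regular, has no loops and has more than two vertices. Every vertex then has at least two distinct neighbors, and by planarity some vertex has at most five. Two of its neighbors together receive at least $2N/5>6$ of its edges, so Theorem~\ref{main}(1) applies.
\end{proof}

\subsection{The remaining graphs}\label{remains}

Theorem~\ref{main} does not follow from the exchange relations alone. To see this, take $V=\C^4$ with its standard symplectic form, and average $P_\Theta$ over the matrices $(x_1,x_2,x_3,x_4)\in SU(4)$. This functional kills every exchange relation. On $SU(4)$ we have $\omega_{34}=\pm\overline{\omega_{12}}$ and $\omega_{14}=\pm\overline{\omega_{23}}$. So the functional is nonzero on the connected graph with monomial $(\omega_{12}\omega_{34})^{N-1}\omega_{23}\omega_{14}$, for every $N$.

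The hypothesis $N\ge9$ comes from the degree of the relation in Theorem~\ref{relation}, and we do not know whether it is sharp. The bound on the number of vertices is used only to produce a multiple edge, and we expect that it can be removed.

\begin{conjecture}
If $\Theta$ has a vertex of valence $N\ge9$ and $\Theta\ne\Theta_N$, then $[\mu_\Theta]=0$.
\end{conjecture}

\end{document}
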